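\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Htr}{\mathcal H_{tr}}
\newcommand{\Hsp}{\mathcal H_{sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{Step #1:}} #2\par\smallskip}

\title[Spectral form by a Gram identity]{A short proof of the spectral form of the functional model: A Gram identity approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Marletta, Naboko and Wood described explicitly a unitary map which turns the selfadjoint dilation of a completely non-selfadjoint maximally dissipative operator into multiplication by the independent variable on Pavlov's model space. We give a short, self-contained proof of their theorem. It rests on the identity $\cF\cF^*=W$ between the transform and the weight appearing in the statement. This identity is immediate on the incoming and outgoing channels and extends from them by translation.
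\end{abstract}

\maketitle

\section{Introduction}

A functional model converts questions about a non-selfadjoint operator into questions about analytic functions. For a dissipative operator $A$, the model of Sz.-Nagy and Foias \cite{SFBK10} and its symmetric version due to Pavlov \cite{Pav75} arise from a spectral representation of a selfadjoint dilation of $A$. In applications one wants this representation in terms of the data of the problem. Naboko \cite{Nab81} found such formulae for additive perturbations. Analogues for boundary conditions were given by Ryzhov \cite{Ryz07} and by Cherednichenko, Kiselev and Silva \cite{CKS21}; see \cite{KR22} for a survey.

Brown, Marletta, Naboko and Wood treated all maximally dissipative operators at once, starting from a Lagrange identity. They constructed the dilation in translation form in \cite{BMNW20}. The main result of the sequel, \cite[Theorem 4.8]{BMNW24}, states that this dilation is diagonalised by a unique unitary map $\Phi$ satisfying $W\Phi=\cF$. Here $W$ is Pavlov's matrix weight and $\cF=(\cF_+,\cF_-)$ is an explicit transform of Naboko's type. Their proof first establishes a formula for the completely non-selfadjoint subspace, which supplies two families of test vectors, and defines $\Phi$ on each family. Isometry is checked using residues and kernel identities for the characteristic function. Surjectivity, compatibility of the two definitions and the intertwining property each require a further argument.

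Our aim is to prove the same theorem without constructing $\Phi$ by hand. The boundary conditions of the dilation say that $\cF$ intertwines it with multiplication by the independent variable $k$. Hence $\cF\cF^*$ commutes with $e^{itk}$. On the Hardy spaces representing the two channels, $\cF\cF^*$ equals $W$ by inspection, and so it equals $W$ everywhere. Thus $\cF^*$ is isometric for the model norm, and $\Phi$ is its inverse. No test vectors, kernel identities or residues are needed, and the formula for the completely non-selfadjoint subspace becomes a corollary.

The closest earlier argument is the coordinate-free construction of Vasyunin \cite{Vas77} and Nikolski and Vasyunin \cite{NV98} (see also \cite{PV88}), which Solomyak \cite{Sol89} carried over to dissipative operators by the Cayley transform. From it we take the idea that $W$ is the Gram operator of two embeddings of $L_2$-spaces into the dilation space. There the embeddings are built from wandering subspaces of a unitary dilation. To reach the present theorem by that route, one must also identify the dilation, the characteristic function and the adjoints of the embeddings with the explicit objects in the statement. By starting from $\cF$ we avoid both the construction and the three identifications. Extension from the channels by translation is a device of Lax and Phillips \cite{LP67} and of Adamyan and Arov \cite{AA66}.

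Section \ref{sec:prelim} sets up the objects in the statement. Its results are known, and are quoted from \cite{BMNW20} in \cite{BMNW24}; we include brief proofs so that nothing depends on either paper. The main result is Theorem \ref{thm:main}. Section \ref{sec:ac} derives some consequences and Section \ref{sec:ex} contains an example.

We write $\C_\pm=\{z:\pm\Im z>0\}$, and $\R_\pm$ for the half-lines. Inner products are linear in the first argument. Hilbert spaces are separable, as is implicit in \cite{BMNW24}; this serves only to define boundary values of operator functions. We denote by $H^1$ the Sobolev space and by $H_2^\pm(E)$ the $E$-valued Hardy classes in $\C_\pm$, whose elements are identified with their boundary values. Functions on a half-line are extended by zero, and
\[
\hat v(k)=\frac1{\sqrt{2\pi}}\int_\R e^{ik\xi}v(\xi)\,d\xi .
\]

\section{Preliminaries}\label{sec:prelim}

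\begin{definition}
A densely defined operator $A$ in a Hilbert space $H$ is \emph{maximally dissipative} if $\Im\ip{Au}{u}\ge0$ on $D(A)$ and no proper extension of $A$ has this property. It is \emph{completely non-selfadjoint} if it has no non-zero reducing subspace on which it is selfadjoint.
\end{definition}

Apart from the basic theory of selfadjoint operators \cite{BS87}, we use three classical facts; see \cite{LP67,SFBK10,TW09}.
\begin{enumerate}
\item If $A$ is maximally dissipative, then so is $-A^*$. Moreover $A$ is closed, $iA$ generates a strongly continuous contraction semigroup, and
\begin{equation}\label{eq:laplace}
(A-z)^{-1}u=-i\int_0^\infty e^{-izt}e^{itA}u\,dt,\qquad z\in\C_-,\ u\in H.
\end{equation}
\item (Paley--Wiener) The Fourier transform maps $L_2(\R_\pm,E)$ unitarily onto $H_2^\pm(E)$. In particular, $H_2^+(E)\perp H_2^-(E)$ in $L_2(\R,E)$.
\item (Fatou) If $S$ is a contractive analytic operator function in $\C_+$, then for a.e.\ $k\in\R$ the operators $S(k+i\varepsilon)$ and $S(k+i\varepsilon)^*$ have strong limits $S(k)$ and $S(k)^*$ as $\varepsilon\downarrow0$.
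\end{enumerate}

Throughout, $A$ is maximally dissipative. We fix linear maps $\Gamma:D(A)\to E$ and $\Gamma_*:D(A^*)\to E_*$, with dense ranges in Hilbert spaces $E$ and $E_*$, which satisfy the Lagrange identities
\begin{align}
\ip{Ap}{p'}-\ip{p}{Ap'}&=i\ip{\Gamma p}{\Gamma p'}, && p,p'\in D(A),\label{eq:L1}\\
\ip{A^*q}{q'}-\ip{q}{A^*q'}&=-i\ip{\Gamma_*q}{\Gamma_*q'}, && q,q'\in D(A^*).\label{eq:L2}
\end{align}
Any such choice is allowed. Since $\|\Gamma p\|^2\le2\|Ap\|\|p\|$, and likewise for $\Gamma_*$, both maps are bounded in the graph norms. Therefore
\[
C(z):=\Gamma(A-z)^{-1},\quad z\in\C_-,\qquad\quad C_*(\zeta):=\Gamma_*(A^*-\zeta)^{-1},\quad\zeta\in\C_+,
\]
are bounded operators which depend analytically on the parameter.

The first lemma introduces the characteristic function of \v{S}traus \cite{Str60}.

\begin{lemma}\label{lem:S}
There is a unique contractive analytic function $S(\zeta):E\to E_*$, $\zeta\in\C_+$, such that for $p\in D(A)$ and $q\in D(A^*)$
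\begin{equation}\label{eq:S}
S(\zeta)\Gamma p=C_*(\zeta)(A-\zeta)p,\qquad S(\zeta)^*\Gamma_*q=C(\bar\zeta)(A^*-\bar\zeta)q .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:L1}, \eqref{eq:L2} and the definition of the adjoint,
\[
\ip{Ap-A^*q}{p'-q'}-\ip{p-q}{Ap'-A^*q'}=i\ip{\Gamma p}{\Gamma p'}-i\ip{\Gamma_*q}{\Gamma_*q'}.
\]
Given $p$, take $q=(A^*-\zeta)^{-1}(A-\zeta)p$, so that $Ap-A^*q=\zeta(p-q)$. The choice $(p',q')=(p,q)$ gives $\|\Gamma p\|^2-\|\Gamma_*q\|^2=2\Im\zeta\,\|p-q\|^2\ge0$. Hence the first formula in \eqref{eq:S} defines a contraction. It is analytic in $\zeta$ on the dense set $\Ran\Gamma$, and thus on $E$. For arbitrary $q'$ and $p'=(A-\bar\zeta)^{-1}(A^*-\bar\zeta)q'$, the left hand side above vanishes. So $\ip{\Gamma p}{\Gamma p'}=\ip{S(\zeta)\Gamma p}{\Gamma_*q'}$, which gives the second formula.
\end{proof}

We turn to the boundary conditions of the dilation. Conditions (I) and (II) below are those of \cite{BMNW20}. Condition (III) is a parameter-free version, in the spirit of the theory of conservative systems \cite{MSW06}.

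\begin{lemma}\label{lem:bc}
Let $u,f\in H$, $e\in E$, $e_*\in E_*$. For any $z\in\C_-$ and $\zeta\in\C_+$ the following are equivalent:
\begin{itemize}
\item[(I)] $u+C_*(\bar z)^*e_*=(A-z)^{-1}(f-zu)$ and $e=S(\bar z)^*e_*+iC(z)(f-zu)$;
\item[(II)] $u+C(\bar\zeta)^*e=(A^*-\zeta)^{-1}(f-\zeta u)$ and $e_*=S(\zeta)e-iC_*(\zeta)(f-\zeta u)$;
\item[(III)] the following two functionals vanish identically:
\begin{align*}
\alpha(p)&:=\ip{f}{p}-\ip{u}{Ap}-\ip{e}{\Gamma p}, && p\in D(A),\\
\beta(q)&:=\ip{f}{q}-\ip{u}{A^*q}-\ip{e_*}{\Gamma_*q}, && q\in D(A^*).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Put $w=u+C_*(\bar z)^*e_*$. Then $\beta(q)=\ip{f-zu}{q}-\ip{w}{(A^*-\bar z)q}$. So $\beta=0$ if and only if $w\in D(A)$ and $(A-z)w=f-zu$, which is the first equation in (I). In that case \eqref{eq:L1} and \eqref{eq:S} give
\begin{align*}
\ip{f-zu}{p}&=\ip{w}{(A-\bar z)p}+i\ip{\Gamma w}{\Gamma p}\\
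&=\ip{u}{(A-\bar z)p}+\ip{S(\bar z)^*e_*+i\Gamma w}{\Gamma p},
\end{align*}
that is, $\alpha(p)=\ip{S(\bar z)^*e_*+i\Gamma w-e}{\Gamma p}$. As $\Ran\Gamma$ is dense, (I) is equivalent to (III).

In the same way, with $w_*=u+C(\bar\zeta)^*e$ we have $\alpha(p)=\ip{f-\zeta u}{p}-\ip{w_*}{(A-\bar\zeta)p}$, so $\alpha=0$ is the first equation in (II). In that case \eqref{eq:L2} and \eqref{eq:S} give $\beta(q)=\ip{S(\zeta)e-i\Gamma_*w_*-e_*}{\Gamma_*q}$. Hence (II) is equivalent to (III).
\end{proof}

\begin{definition}\label{def:L}
Let $\Htr=L_2(\R_-,E_*)\oplus H\oplus L_2(\R_+,E)$, and identify $H$ with $(0,H,0)$. A vector $U=(v_-,u,v_+)$ belongs to $D(\cL)$ if $v_\pm\in H^1$ and the conditions of Lemma \ref{lem:bc} hold with $e=v_+(0)$, $e_*=v_-(0)$ and some $f\in H$. By (III), $f$ is unique, and we set
\[
\cL U=(iv_-',f,iv_+').
\]
\end{definition}

This is the operator $\cL_{tr}$ of \cite[Definitions 4.1, 4.3 and 4.4]{BMNW24}. The parameters used there are $\mu=-\bar z$ and $\lambda=-\bar\zeta$, and the first equations in (I) and (II) express the two domain inclusions together with the formulae $f=T_*U$ and $f=TU$.

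\begin{proposition}\label{prop:dil}
The operator $\cL$ is a minimal selfadjoint dilation of $A$. For $x\in H$, $z\in\C_-$ and $\zeta\in\C_+$,
\begin{equation}\label{eq:dil}
\begin{aligned}
(\cL-z)^{-1}x&=\bigl(0,\ (A-z)^{-1}x,\ ie^{-iz\xi}C(z)x\bigr),\\
(\cL-\zeta)^{-1}x&=\bigl(-ie^{-i\zeta\xi}C_*(\zeta)x,\ (A^*-\zeta)^{-1}x,\ 0\bigr).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Consider the dense linear set of vectors $V=(y_-,p+q,y_+)$ with $p\in D(A)$, $q\in D(A^*)$, $y_\pm\in H^1$, $y_+(0)=i\Gamma p$ and $y_-(0)=-i\Gamma_*q$. Using (I) when $q=0$, (II) when $p=0$, and linearity, we see that $V\in D(\cL)$ and $\cL V=(iy_-',Ap+A^*q,iy_+')$. Let $\cL_0$ be the restriction of $\cL$ to these vectors.

Testing with $p=q=0$ shows that every pair in the graph of $\cL_0^*$ has the form $U=(v_-,u,v_+)$, $X=(iv_-',f,iv_+')$ with $v_\pm\in H^1$. For any pair of this form, integration by parts gives
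\[
\ip{X}{V}-\ip{U}{\cL_0V}=\alpha(p)+\beta(q),\qquad\text{where } e=v_+(0),\ e_*=v_-(0).
\]
By (III), $\cL_0^*=\cL$. In particular, $\cL_0$ is symmetric.

Suppose that $(\cL-z)U=(0,x,0)$. Then $v_\pm(\xi)=e^{-iz\xi}v_\pm(0)$, and square integrability forces $v_-=0$. By (I), $U$ is the first vector in \eqref{eq:dil}. If instead $(\cL-\zeta)U=(0,x,0)$, then $v_+=0$, and (II) gives the second vector. Taking $x=0$, we find that $\cL_0$ has zero deficiency indices. So $\cL=\cL_0^*$ is selfadjoint, and \eqref{eq:dil} follows. Its middle components express the dilation property.

Finally, $C(z)$ and $C_*(\zeta)$ have dense ranges, and the exponentials in \eqref{eq:dil} span dense subsets of $L_2(\R_\pm)$. Hence the only reducing subspace of $\cL$ containing $H$ is $\Htr$, which is minimality.
\end{proof}

\section{Spectral form of the selfadjoint dilation}\label{sec:main}

\begin{definition}
For $U=(v_-,u,v_+)\in\Htr$, put $\cF U=(\cF_+U,\cF_-U)$, where
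\begin{align*}
(\cF_+U)(k)&=\hat v_+(k)+S(k)^*\hat v_-(k)-\tfrac1{\sqrt{2\pi}}\,\Gamma(A-k+i0)^{-1}u,\\
(\cF_-U)(k)&=\hat v_-(k)+S(k)\hat v_+(k)-\tfrac1{\sqrt{2\pi}}\,\Gamma_*(A^*-k-i0)^{-1}u .
\end{align*}
\end{definition}

The existence of the last terms is shown in Step 1 below. Write $L_2$ for $L_2(\R,E\oplus E_*)$, and let $W$ be the operator of multiplication in $L_2$ by
\[
W(k)=\begin{pmatrix}I_E&S(k)^*\\ S(k)&I_{E_*}\end{pmatrix}.
\]
Since $S(k)$ is a contraction, $0\le W\le2$.

\begin{definition}
Pavlov's model space $\Hsp$ is obtained from $L_2$, with the seminorm $\|G\|_{\Hsp}=\ip{WG}{G}^{1/2}$, by factoring out the null vectors and completing.
\end{definition}

As $\|WG\|^2\le2\ip{WG}{G}$, the operator $W$ extends continuously to a map $\Hsp\to L_2$. This gives the meaning of $\tilde g+S^*g$ and $S\tilde g+g$ for an arbitrary element $(\tilde g,g)$ of $\Hsp$. Multiplication by a bounded scalar function also extends continuously to $\Hsp$. Multiplication by $k$ in $\Hsp$ is the selfadjoint operator with resolvent $(k-\lambda)^{-1}$.

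We can now state the theorem of Brown, Marletta, Naboko and Wood.

\begin{theorem}\label{thm:main}
Let $A$ be a completely non-selfadjoint maximally dissipative operator. There is a unique map $\Phi:\Htr\to\Hsp$ such that $\Phi U=(\tilde g,g)$ satisfies
\begin{equation}\label{eq:main}
\tilde g+S^*g=\cF_+U,\qquad S\tilde g+g=\cF_-U
\end{equation}
for every $U\in\Htr$. This map is unitary from $\Htr$ onto $\Hsp$ and transforms $\cL$ into multiplication by $k$:
\begin{equation}\label{eq:spec}
\Phi(\cL-\lambda)^{-1}=(k-\lambda)^{-1}\Phi,\qquad\lambda\in\C\setminus\R .
\end{equation}
Moreover, $\Phi^{-1}G=\cF^*G$ for $G\in L_2$.
\end{theorem}

\begin{proof}
There are four steps.

\step{1}{$\cF:\Htr\to L_2$ is bounded.}

We use the energy estimate familiar from control theory (cf.\ \cite{TW09}). For $u\in D(A)$, \eqref{eq:L1} gives $\frac{d}{dt}\|e^{itA}u\|^2=-\|\Gamma e^{itA}u\|^2$. The integral \eqref{eq:laplace} converges in the graph norm, so $\Gamma$ may be taken inside it. By Plancherel's theorem, for $\varepsilon>0$,
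\[
\frac1{2\pi}\int_\R\|C(k-i\varepsilon)u\|^2\,dk=\int_0^\infty e^{-2\varepsilon t}\|\Gamma e^{itA}u\|^2\,dt\le\|u\|^2 .
\]
Fatou's lemma extends the bound on the left hand side to all $u\in H$. Thus $u\mapsto C(\cdot)u$ is bounded from $H$ to $H_2^-(E)$. Applied to $-A^*$ and $\Gamma_*$, this shows that $u\mapsto C_*(\cdot)u$ is bounded from $H$ to $H_2^+(E_*)$. Hence $\cF$ is well defined and bounded, and
\begin{equation}\label{eq:split}
\cF U=(\hat v_++\varphi_U,\ \hat v_-+\psi_U),\qquad \varphi_U\in H_2^-(E),\quad\psi_U\in H_2^+(E_*),
\end{equation}
where
\[
\varphi_U(z)=S(\bar z)^*\hat v_-(z)-\tfrac1{\sqrt{2\pi}}C(z)u,\qquad
\psi_U(\zeta)=S(\zeta)\hat v_+(\zeta)-\tfrac1{\sqrt{2\pi}}C_*(\zeta)u .
\]

\step{2}{$\cF$ intertwines $\cL$ with multiplication by $k$.}

This is the cancellation behind \cite[Lemma 4.17]{BMNW24}, applied to $\cL$ itself rather than to its resolvent. Let $U\in D(\cL)$ and $\cL U=(iv_-',f,iv_+')$. Integration by parts gives
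\[
\widehat{iv_\pm'}(\lambda)-\lambda\hat v_\pm(\lambda)=\mp\tfrac{i}{\sqrt{2\pi}}\,v_\pm(0),\qquad\lambda\in\C_\pm .
\]
By this and the second equations in (I) and (II),
\begin{align*}
\varphi_{\cL U}(z)-z\varphi_U(z)&=\tfrac{i}{\sqrt{2\pi}}\bigl(S(\bar z)^*v_-(0)+iC(z)(f-zu)\bigr)=\tfrac{i}{\sqrt{2\pi}}\,v_+(0),\\
\psi_{\cL U}(\zeta)-\zeta\psi_U(\zeta)&=-\tfrac{i}{\sqrt{2\pi}}\bigl(S(\zeta)v_+(0)-iC_*(\zeta)(f-\zeta u)\bigr)=-\tfrac{i}{\sqrt{2\pi}}\,v_-(0).
\end{align*}
When we pass to boundary values and add as in \eqref{eq:split}, the constants cancel, leaving $\cF\cL U=k\cF U$. Since $\cL$ is selfadjoint, for all non-real $\lambda$ we obtain
\begin{equation}\label{eq:int}
\cF(\cL-\lambda)^{-1}=(k-\lambda)^{-1}\cF,\qquad (\cL-\lambda)^{-1}\cF^*=\cF^*(k-\lambda)^{-1},
\end{equation}
the second identity being the adjoint of the first at $\bar\lambda$.

\step{3}{The Gram identity $\cF\cF^*=W$.}

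Let $G=(\hat y_+,\hat y_-)$, where $y_+\in L_2(\R_+,E)$ and $y_-\in L_2(\R_-,E_*)$. Since $H_2^+\perp H_2^-$, formula \eqref{eq:split} gives $\ip{\cF U}{G}=\ip{v_+}{y_+}+\ip{v_-}{y_-}$ for every $U$. In other words,
\begin{equation}\label{eq:channels}
\cF^*G=(y_-,0,y_+).
\end{equation}
By the definition of $\cF$, therefore,
\[
\cF\cF^*G=(\hat y_++S^*\hat y_-,\ S\hat y_++\hat y_-)=WG .
\]
By \eqref{eq:int}, the bounded operator $\cF\cF^*-W$ commutes with every $(k-\lambda)^{-1}$, and hence with $e^{itk}$ for $t\in\R$. So it annihilates $e^{itk}G$, which is the Fourier transform of $(y_+(\cdot-t),y_-(\cdot-t))$. Every compactly supported function in $L_2$ is the sum of a translate of some $(y_+,0)$ and a translate of some $(0,y_-)$. Consequently
\begin{equation}\label{eq:gram}
\cF\cF^*=W .
\end{equation}

\step{4}{$\cF^*$ induces a unitary map of $\Hsp$ onto $\Htr$.}

By \eqref{eq:gram}, $\|\cF^*G\|=\|G\|_{\Hsp}$ for $G\in L_2$. Hence $\cF^*$ induces an isometry $\Psi$ of $\Hsp$ onto $\overline{\Ran\cF^*}=\Htr\ominus N$, where $N=\ker\cF$. By continuity, \eqref{eq:gram} and \eqref{eq:int} become
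\begin{equation}\label{eq:Psi}
\cF\Psi=W,\qquad(\cL-\lambda)^{-1}\Psi=\Psi(k-\lambda)^{-1}\qquad\text{on }\Hsp .
\end{equation}

By \eqref{eq:channels}, $N\subseteq H$. By \eqref{eq:int}, $N$ is invariant under $(\cL\pm i)^{-1}$, and so it reduces $\cL$. Formula \eqref{eq:dil} now shows that on $N$
\[
(A+i)^{-1}=(\cL+i)^{-1},\qquad (A^*-i)^{-1}=(\cL-i)^{-1}.
\]
Thus $N$ is invariant under $(A+i)^{-1}$ and its adjoint. It therefore reduces $A$, and $A|_N=\cL|_N$ is selfadjoint. As $A$ is completely non-selfadjoint, $N=\{0\}$.

So $\Phi:=\Psi^{-1}$ is unitary, and the identities \eqref{eq:Psi} are \eqref{eq:main} and \eqref{eq:spec}. Finally, $W=\cF\Psi$ is injective on $\Hsp$, so \eqref{eq:main} determines $\Phi U$ uniquely.
\end{proof}

The formulae which define $\Phi$ in \cite[Lemmas 4.11 and 4.13]{BMNW24} can be read off from the theorem.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, let $r_\lambda(k)=\frac{i}{\sqrt{2\pi}}(k-\lambda)^{-1}$. For $\zeta\in\C_+$, $z\in\C_-$, $e\in E$ and $e_*\in E_*$,
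\[
\Phi\begin{pmatrix}v_-\\ C(\bar\zeta)^*e+C_*(\bar z)^*e_*\\ v_+\end{pmatrix}
=\begin{pmatrix}\hat v_+\\ \hat v_-\end{pmatrix}
+r_\zeta\begin{pmatrix}e\\ -S(\zeta)e\end{pmatrix}
+r_z\begin{pmatrix}S(\bar z)^*e_*\\ -e_*\end{pmatrix}.
\]
\end{corollary}

\begin{proof}
We apply $\cF^*$ to each term on the right. For the first, use \eqref{eq:channels}. For the others, note that $r_\zeta\in H_2^-$ and $r_z\in H_2^+$. So for any $U=(y_-,u,y_+)$, \eqref{eq:split} and Cauchy's formula give
\begin{align*}
\ip{\cF U}{r_\zeta(e,-S(\zeta)e)}&=\sqrt{2\pi}\,\ip{S(\zeta)^*\hat y_-(\bar\zeta)-\varphi_U(\bar\zeta)}{e}=\ip{C(\bar\zeta)u}{e},\\
\ip{\cF U}{r_z(S(\bar z)^*e_*,-e_*)}&=\sqrt{2\pi}\,\ip{S(\bar z)\hat y_+(\bar z)-\psi_U(\bar z)}{e_*}=\ip{C_*(\bar z)u}{e_*}.\qedhere
\end{align*}
\end{proof}

\section{The Langer decomposition and absolute continuity}\label{sec:ac}

Complete non-selfadjointness was used only to conclude that $N=\{0\}$. Without it, the same proof yields the Langer decomposition \cite{Lan61} in the form given in \cite[Theorem 3.3]{BMNW24}.

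\begin{corollary}\label{cor:langer}
For any maximally dissipative operator $A$, the space $\ker\cF$ is the largest reducing subspace $H_{sa}$ on which $A$ is selfadjoint, and
\[
H\ominus H_{sa}=\bigvee\bigl\{C(z)^*E,\ C_*(\zeta)^*E_*\ :\ z\in\C_-,\ \zeta\in\C_+\bigr\},
\]
where $\bigvee$ denotes the closed linear span. Theorem \ref{thm:main} holds with $\Htr\ominus H_{sa}$ in place of $\Htr$.
\end{corollary}

\begin{proof}
By Step 4, $N=\ker\cF\subseteq H$ reduces $A$, the operator $A|_N$ is selfadjoint, and $\Psi$ is unitary onto $\Htr\ominus N$. By \eqref{eq:split}, $N$ is the intersection of the kernels of all $C(z)$ and $C_*(\zeta)$, which gives the formula for $H\ominus N$. Suppose that $M$ reduces $A$ and $A|_M$ is selfadjoint. Then $M$ also reduces $A^*$, with $A^*|_M=A|_M$. By \eqref{eq:L1} and \eqref{eq:L2}, $\Gamma$ and $\Gamma_*$ vanish on $D(A|_M)$. So all $C(z)$ and $C_*(\zeta)$ vanish on $M$, that is, $M\subseteq N$.
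\end{proof}

We also recover a theorem of Sz.-Nagy and Foias \cite{SFBK10}; compare \cite[Theorem 3.4]{BMNW24}.

\begin{corollary}
If $A$ is completely non-selfadjoint and $H\ne\{0\}$, then the spectrum of $\cL$ is purely absolutely continuous and equals $\R$.
\end{corollary}

\begin{proof}
The operator $W^{1/2}$ extends to an isometry $\Hsp\to L_2$. By \eqref{eq:spec}, the spectral measure of $\cL$ at a vector $U$ is then $\|(W^{1/2}\Phi U)(k)\|^2\,dk$. The diagonal entries of \eqref{eq:gram} show that $\cF_+^*$ and $\cF_-^*$ are isometries. By \eqref{eq:int}, they identify multiplication by $k$ in $L_2(\R,E)$ and in $L_2(\R,E_*)$ with reducing parts of $\cL$. At least one of these spaces is non-zero, because $\cF$ is injective.
\end{proof}

\section{Example: transport on an interval}\label{sec:ex}

In this example the Gram identity can be seen directly. Let $H=L_2(0,1)$ and $Au=iu'$ on $\{u\in H^1(0,1):u(0)=0\}$. The adjoint is given by the same expression with the condition $u(1)=0$. We may take $E=E_*=\C$, $\Gamma u=-iu(1)$ and $\Gamma_*u=iu(0)$. Solving the resolvent equations gives
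\[
C(z)u=-\int_0^1e^{iz(x-1)}u(x)\,dx,\qquad C_*(\zeta)u=-\int_0^1e^{i\zeta x}u(x)\,dx,\qquad S(\zeta)=e^{i\zeta}.
\]
For $U=(v_-,u,v_+)$, let $y\in L_2(\R)$ equal $v_-$ on $\R_-$, $u$ on $(0,1)$ and $v_+(\cdot-1)$ on $(1,\infty)$. Then
\[
\cF_-U=\hat y,\qquad\cF_+U=e^{-ik}\hat y ,
\]
so \eqref{eq:gram} amounts to the unitarity of the Fourier transform. By Corollary \ref{cor:langer}, $A$ is completely non-selfadjoint. The weight $W(k)$ has rank one for every $k$, and $\Phi U$ is the class of $(0,\hat y)$ in $\Hsp$.

\end{document}
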